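\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[$\ell_2$-strictly singular operators are narrow]
{A short proof that $\ell_2$-strictly singular operators from $L_p$ are narrow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mykhaylyuk, Popov, Randrianantoanina and Schechtman showed that an
$\ell_2$-strictly singular operator $T:L_p\to X$ is narrow when $1<p<\infty$ and
$X$ has an unconditional basis. We give a one-page proof whose only tool is
Khintchine's inequality. It needs no assumption on the Banach space $X$ and
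includes $p=1$, so it also answers the question of Plichko and Popov which
motivated that theorem.

As a consequence, for $2\le p<\infty$, all operators from $L_p$ to $X$ are narrow
if and only if $X$ contains no copy of $\ell_2$. In the last section we give a
short proof of the theorem of the same four authors on gentle-narrow operators.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are real, and all operators are bounded and linear. We
write $L_p$ for $L_p[0,1]$, $\mu$ for the Lebesgue measure, $\Sigma^+$ for the
family of subsets of $[0,1]$ of positive measure, and $L_p(A)$ for the functions
in $L_p$ which vanish off $A$. A \emph{sign on $A$} is a measurable function $x$
with $|x|=\mathbf 1_A$. Following Plichko and Popov \cite{PP}, an operator $T$
from $L_p$ to a Banach space $X$ is called \emph{narrow} if each $A\in\Sigma^+$
carries mean zero signs $x$ with $\|Tx\|$ arbitrarily small.

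Our purpose is to simplify the proofs of the results of Mykhaylyuk, Popov,
Randrianantoanina and Schechtman \cite{MPRS}, whose lettering of theorems we keep.
The first result concerns sequence spaces. The case $2<p,r<\infty$ is due to
\cite{MPRS}; for the earlier cases see \cite{PP,KP}.

\begin{thmA}
Let $1\le p,r<\infty$, and suppose that $r\ne2$ or $p<2$. Then all operators from
$L_p$ to $\ell_r$ are narrow.
\end{thmA}

An operator is \emph{$Z$-strictly singular} if it is bounded below on no subspace
isomorphic to $Z$. For $r\ne 2$, Theorem~A is an instance of the following
question from \cite{PP}.

\begin{prob}\label{prob}
Must an $\ell_2$-strictly singular operator from $L_p$, $1\le p<\infty$, to a
Banach space $X$ be narrow?
\end{prob}

For $p=1$, the analogous statement with $\ell_1$ in place of $\ell_2$ is a theorem
of Bourgain and Rosenthal \cite{BR}. Flores and Ruiz \cite{FR} answered
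Problem~\ref{prob} affirmatively for regular operators into order continuous
Banach lattices. The main theorem of \cite{MPRS}, Theorem~B there, gives an
affirmative answer when $1<p<\infty$ and $X$ has an unconditional basis. In the
later overview \cite[Problem~1.6]{R} these are the two known cases, and the
general problem is listed as open, even for strictly singular operators. We know
of no subsequent solution, and of no simplification of the proof in \cite{MPRS}.
We prove the theorem with both restrictions removed.

\begin{thmB}
Let $1\le p<\infty$ and let $X$ be any Banach space. If $T:L_p\to X$ is
$\ell_2$-strictly singular, then $T$ is narrow.
\end{thmB}

The proof is in Section~\ref{secB}. In Section~\ref{secA} we deduce Theorem~A and
identify, for $p\ge2$, the spaces $X$ for which all operators $L_p\to X$ are
narrow.

The third result of \cite{MPRS} is related to Rosenthal's theorem \cite{Ros} that
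an operator on $L_1$ is narrow exactly when it is bounded below on no $L_1(A)$,
$A\in\Sigma^+$. Randrianantoanina \cite{R} proved the same for $L_2$. For
$1<p\le2$, a version with a restriction on the tails of the test functions is
given in \cite{MPRS}. To state it, let $y^M=\max\{-M,\min\{y,M\}\}$.

\begin{defn}\label{gentle}
Let $1<p\le2$. An operator $T:L_p\to X$ is gentle-narrow if there is a decreasing
function $\varphi:(0,\infty)\to[0,1]$, with $M^{2-p}\varphi(M)^p\to0$ as
$M\to\infty$, such that for all $B\in\Sigma^+$ and $M,\delta>0$ some
$y\in L_p(B)$ satisfies
\[
\|y\|_p=\mu(B)^{1/p},\qquad \|y-y^M\|_p\le\varphi(M)\mu(B)^{1/p},\qquad
\|Ty\|\le\delta .
\]
\end{defn}

\begin{thmC}
For $1<p\le 2$, gentle-narrow operators from $L_p$ to $L_p$ are narrow.
\end{thmC}

A short proof, independent of the other sections, is given in
Section~\ref{secC}.

Let us compare the methods and indicate where the ideas come from. The proof of
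Theorem~B in \cite{MPRS} first replaces $T$, by a gliding hump construction, with
an operator that maps the Haar system to a block sequence. It then stops a long
Rademacher sum on leaving $[-1,1]$, an idea which originates with Kadets and
Schechtman \cite{KS}. The central limit theorem shows that the stopped sum is
nearly a sign, and unconditionality shows that stopping does not enlarge its
image.

We also use a martingale that approaches $\pm1$. However, we apply strict
singularity anew at each step, after the past has been fixed, and we estimate the
image by the triangle inequality alone. The auxiliary operator, the stopping time,
the central limit theorem and the basis of $X$ are then all unnecessary. Weighing
a truncation error against a quadratic gain is an idea from the proof of Theorem~C
in \cite{MPRS}, where it is combined with the geometry of the range space $L_p$.
Our main observation is that for Rademacher sums the error is of smaller order
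than the gain, so the range plays no role. Measuring the progress of a walk in a
cube by its squared Euclidean norm is familiar from discrepancy theory, see
\cite{LM}. Perturbing a function where it is not yet extreme goes back at least to
Lindenstrauss's proof \cite{L} of Lyapunov's convexity theorem.

\section{Preliminary results}

A \emph{Rademacher system} on a probability space is a sequence
$(r_j)_{j\ge1}$ of independent random variables, each equal to $1$ or $-1$ with
probability $1/2$. Repeated halving produces such a system on any
$A\in\Sigma^+$ equipped with the measure $\mu/\mu(A)$. We call a function
\emph{odd} if it has the form $F(r_1,\dots,r_m)$ for some $m$, where
$F(-u)=-F(u)$ for $u\in\{-1,1\}^m$. Odd functions have mean zero.

A \emph{normalized Rademacher sum} is a finite sum $g=\sum a_jr_j$ with
$\|g\|_2^2=\sum a_j^2=1$. Khintchine's inequality \cite[Theorem~2.b.3]{LT} says
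that for each $1\le s<\infty$ there is a constant $K_s$ such that all these sums
satisfy
\begin{equation}\label{khin}
K_s^{-1}\le\|g\|_s\le K_s .
\end{equation}
Since $|\sin u-u|\le|u|^3$ for all real $u$, it follows that
\begin{equation}\label{cubic}
\|\sin(tg)-tg\|_s\le t^3\|g\|_{3s}^3\le K_{3s}^3\,t^3\qquad(t>0).
\end{equation}

\section{Operators that fix no copy of $\ell_2$ -- Proof of Theorem B}
\label{secB}

Here is the idea. A function $f$ with $|f|\le1$ has room $w=1-|f|$ left to move.
Strict singularity provides a normalized Rademacher sum $g$, independent of $f$,
with $T(wg)$ negligible. Adding $twg$ to $f$ may take it out of $[-1,1]$, so we
add $w\sin(tg)$ instead. This moves $Tf$ by $O(t^3)$, and it increases
$\|f\|_2^2$ by about $t^2\|w\|_2^2$. As $\|f\|_2\le1$, the room must become small
once the number of steps is much larger than $t^{-2}$. On the other hand, $Tf$
stays small as long as that number is much smaller than $t^{-3}$. We take
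$t^{-5/2}$ steps.

\begin{proof}[Proof of Theorem B]
Fix $A\in\Sigma^+$ and a Rademacher system $(r_j)$ on $A$. All functions below are
defined on $A$ and extended by zero, and their norms and integrals refer to the
probability $\mu/\mu(A)$ on $A$. After rescaling $T$, we have $\|Tf\|\le\|f\|_p$
for such functions. Put $q=\max\{p,2\}$ and $C=K_{3q}^3$. Let $t=n^{-2}$, where
the integer $n$ is so large that $Ct^2\le1/2$. By \eqref{cubic} with $s=q$, every
normalized Rademacher sum $g$ satisfies
\begin{equation}\label{sine}
\|\sin(tg)-tg\|_p\le Ct^3,\qquad \|\sin(tg)\|_2\ge t-Ct^3\ge t/2 .
\end{equation}

Starting from $f_0=0$, we define odd functions $f_k$ with $|f_k|\le1$. Suppose
that $f_k$ is a function of $r_1,\dots,r_m$, and put $w_k=1-|f_k|$. There is a
normalized Rademacher sum $g_k$ in the span of $(r_j)_{j>m}$ with
\begin{equation}\label{choice}
\|T(w_kg_k)\|\le t^2 .
\end{equation}
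This is trivial if $w_k=0$. Otherwise, independence gives
$\|w_kg\|_p=\|w_k\|_p\|g\|_p$ for all $g$ in that span. By \eqref{khin},
$(w_kr_j)_{j>m}$ is then equivalent to the unit vector basis of $\ell_2$, so $T$
is not bounded below on its linear span, and \eqref{choice} follows. Set
\[
f_{k+1}=f_k+w_k\sin(tg_k).
\]
This function is odd, and $|f_{k+1}|\le|f_k|+w_k=1$.

By \eqref{sine}, \eqref{choice} and $0\le w_k\le1$,
\begin{equation}\label{cost}
\|Tf_{k+1}-Tf_k\|\le t\|T(w_kg_k)\|+\|\sin(tg_k)-tg_k\|_p\le(1+C)t^3 .
\end{equation}
Since $\sin(tg_k)$ has mean zero and is independent of $f_k$, we also have
\begin{equation}\label{gain}
\|f_{k+1}\|_2^2-\|f_k\|_2^2=\|w_k\|_2^2\,\|\sin(tg_k)\|_2^2
\ge\frac{t^2}{4}\|w_k\|_2^2 .
\end{equation}
The left sides of \eqref{gain}, for $0\le k<n^5$, add up to at most $1$. Hence for
some $k<n^5$ we have $\|w_k\|_2^2\le 4/(n^5t^2)=4/n$. For this $k$, \eqref{cost}
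gives $\|Tf_k\|\le(1+C)n^5t^3=(1+C)/n$.

Let $x=\sgn f_k$ where $f_k\ne0$, and $x=r_1$ where $f_k=0$. Then $x$ is a sign on
$A$, and it has mean zero because it is odd. Moreover $|x-f_k|=w_k$, and
$\|w_k\|_p\le\|w_k\|_q\le\|w_k\|_2^{2/q}$ because $0\le w_k\le1$. Therefore
\[
\|Tx\|\le\|Tf_k\|+\|w_k\|_p\le\frac{1+C}{n}+\Bigl(\frac4n\Bigr)^{1/q},
\]
which tends to $0$ as $n\to\infty$.
\end{proof}

\section{Spaces $X$ for which all operators from $L_p$ to $X$ are narrow}
\label{secA}

The problem of describing these spaces is discussed in \cite{KP} and
\cite[Section~5]{MPRS}. Theorem~B solves it for $p\ge2$.

\begin{cor}\label{cor}
Let $1\le p<\infty$. If $X$ has no subspace isomorphic to $\ell_2$, then all
operators from $L_p$ to $X$ are narrow. For $p\ge2$ the converse holds as well.
\end{cor}

\begin{proof}
Every operator into such a space is $\ell_2$-strictly singular, so Theorem~B
applies. For the converse we argue as in \cite[Example~1.1]{MPRS}. If $X$ contains
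a copy of $\ell_2$, there is an isomorphic embedding $S:L_2\to X$. For $p\ge2$ its
restriction to $L_p$ is bounded. It is not narrow, since all signs on $[0,1]$ have
norm one in $L_2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $r\ne2$ the space $\ell_r$ has no subspace isomorphic to $\ell_2$
\cite[Section~2.a]{LT}, and Corollary~\ref{cor} applies. The case $p<r=2$ is a
standard consequence of the parallelogram law. Split $A\in\Sigma^+$ into $n$ sets
of equal measure, and take a mean zero sign $x_i$ on the $i$-th set. Given
$T:L_p\to\ell_2$, there are $\theta_i=\pm1$ such that
\[
\Bigl\|T\sum_{i=1}^n\theta_ix_i\Bigr\|^2\le\sum_{i=1}^n\|Tx_i\|^2
\le\|T\|^2n^{1-2/p}.
\]
The right side tends to $0$, and $\sum\theta_ix_i$ is a mean zero sign on $A$.
\end{proof}

\section{Gentle-narrow operators -- Proof of Theorem C}
\label{secC}

In this section norms and integrals refer to $\mu$. As in \cite{MPRS}, we perturb
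an almost extremal function by a truncated one. The argument becomes shorter
because we measure the gain in $L_2$ and combine gain and error in a single
functional. This avoids both the convexity estimates for the $L_p$ norm and the
transfinite exhaustion used there. First we recall why the mean may be ignored
\cite[p.~54]{PP}.

\begin{lemma}\label{mean}
Let $1\le p<\infty$ and let $T:L_p\to X$ be an operator. If each $A\in\Sigma^+$
carries signs $x$ with $\|Tx\|$ arbitrarily small, then $T$ is narrow.
\end{lemma}

\begin{proof}
Split $A$ into $n$ sets of equal measure, and take a sign $x_i$ on the $i$-th set
with $\|Tx_i\|\le n^{-2}$. As $|\int x_i|\le1/n$, we can choose $\theta_i=\pm1$ one
at a time so that $x=\sum\theta_ix_i$ satisfies $|\int x|\le1/n$. Reversing $x$ on
a suitable set of measure $\frac12|\int x|$ gives a mean zero sign $x'$ on $A$
with $\|Tx'\|\le n^{-1}+2\|T\|n^{-1/p}$.
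\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $\|T\|\le1$. Fix $A\in\Sigma^+$ and $0<\varepsilon<1$, and for
bounded $f$ put
\[
\Phi(f)=\varepsilon^p\|f\|_2^2-\|Tf\|_p^p .
\]
Since $p\le2$, we have $|a+b|^p+|a-b|^p\le2(a^2+b^2)^{p/2}\le2|a|^p+2|b|^p$ for
real $a,b$. Together with the parallelogram law, this gives
\begin{equation}\label{super}
\Phi(f+h)+\Phi(f-h)\ge2\Phi(f)+2\Phi(h).
\end{equation}
Let $\varphi$ be as in Definition~\ref{gentle}. Because $1<p\le2$, the bracket in
\[
\gamma=\frac{\varepsilon^p}{M^2}\Bigl[\varepsilon^2\bigl(1-\varphi(M)\bigr)^2
-M^{2-p}\bigl(\varphi(M)+M^{-1}\bigr)^p\Bigr]
\]
tends to $\varepsilon^2$ as $M\to\infty$. Fix $M$ for which $\gamma>0$.

We claim that for every $B\in\Sigma^+$ there is $h$ with
$|h|\le\varepsilon\mathbf 1_B$ and $\Phi(h)\ge\gamma\mu(B)$. Indeed, take $y$ from
Definition~\ref{gentle} with $\delta=\mu(B)^{1/p}/M$. By the triangle and H\"older
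inequalities,
\begin{align*}
\|T(y^M)\|_p&\le\bigl(\varphi(M)+M^{-1}\bigr)\mu(B)^{1/p},\\
\|y^M\|_2&\ge\mu(B)^{1/2-1/p}\|y^M\|_p\ge\bigl(1-\varphi(M)\bigr)\mu(B)^{1/2},
\end{align*}
so $h=\varepsilon y^M/M$ is as claimed.

Let $\lambda=\sup\{\Phi(f):|f|\le\mathbf 1_A\}\le1$. Since $\Phi(0)=0$, there is $f$
with $|f|\le\mathbf 1_A$, $\Phi(f)\ge0$ and $\Phi(f)>\lambda-\gamma\varepsilon$. The
set $B=A\cap\{|f|\le1-\varepsilon\}$ has measure less than $\varepsilon$. Otherwise
the claim would give $h$ with $|f\pm h|\le\mathbf 1_A$ and
$\Phi(h)\ge\gamma\varepsilon$, and \eqref{super} would yield
$\lambda\ge\Phi(f)+\gamma\varepsilon$.

Finally, let $x$ be a sign on $A$ with $xf\ge0$. Then
$|x-f|\le\varepsilon+\mathbf 1_B$, while $\Phi(f)\ge0$ implies
$\|Tf\|_p\le\varepsilon$. Hence $\|Tx\|_p\le2\varepsilon+\varepsilon^{1/p}$, and $T$
is narrow by Lemma~\ref{mean}.
\end{proof}

\end{document}
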